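\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blowup in multi-species chemotaxis]{A sharp criterion for blowup of nonradial solutions of multi-species chemotaxis systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A solution of the parabolic-elliptic Keller--Segel system for $n$ mutually attracting populations in the plane is shown to be global if and only if its masses satisfy explicit quadratic inequalities. In particular, one supercritical subfamily of the populations makes every solution blow up. Neither radial symmetry nor finite moments are assumed. The self-similar asymptotics of all global solutions, and a quantization rule for the masses that collapse in finite time, are also obtained. The proofs compare a local moment of the solution with the same moment of its rearrangement.
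\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Keller--Segel system for $n$ populations in the plane,
\begin{align}
\partial_t u_i&=d_i\,\nabla\cdot(\nabla u_i-u_i\nabla v_i),\qquad i\in I=\{1,\dots,n\},\label{equ}\\
\nabla v_i(x,t)&=-\frac1{2\pi}\sum_{j}a_{ij}\int\frac{x-y}{|x-y|^2}\,u_j(y,t)\dy,\label{eqv}
\end{align}
with the initial condition
\begin{equation}\label{ini}
u(\cdot,0)=u_0\ge0,\qquad u_0\in (L^1\cap L^\infty)(\R^2;\R^n).
\end{equation}
Here $u_i$ is the density of the $i$-th population, $d_i>0$ is its diffusivity, and $v_i$ is the signal that it follows, so that $-\Delta v_i=\sum_ja_{ij}u_j$. The populations attract each other reciprocally: the matrix $A=(a_{ij})$ satisfies
\begin{equation}\label{coop}
a_{ij}=a_{ji}\ge0\quad\text{for } i\ne j .
\end{equation}
The diagonal entries are arbitrary real numbers. Systems with a symmetric matrix are the conflict-free systems of Wolansky \cite{Wo}.

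We take for granted the standard local theory, which is the same as for one equation. The problem has a unique mild solution on a maximal interval $[0,T)$. This solution is continuous in time with values in $L^1$, bounded on compact time intervals, and smooth for $t>0$. Its nonzero components are positive for $t>0$, and it is unbounded if $T<\infty$. The vector of masses $m=\int u(x,t)\dx$ is conserved. Solutions with merely integrable data are bounded at positive times, so the assumption $u_0\in L^\infty$ is only a convenience.

For $n=1$ and $a_{11}=1$ the solution is global exactly when $m\le 8\pi$; see \cite{BDP} and, for general integrable data, \cite{Wei}. For several populations the role of $8\pi$ is played by the polynomial
\[
\Lambda(\sigma)=8\pi\sum_i\sigma_i-\sum_{i,j}a_{ij}\sigma_i\sigma_j
\]
and by the set
\[
\A=\{m\ge0:\ \Lambda(\sigma)\ge0\ \text{ whenever }\ 0\le\sigma\le m\}.
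\]
In the usual case $a_{ii}\ge0$, the polynomial $\Lambda$ is concave in each variable. Then $m\in\A$ means that
\begin{equation}\label{LJ}
\Lambda_J(m)\equiv 8\pi\sum_{i\in J}m_i-\sum_{i,j\in J}a_{ij}m_im_j\ge0\qquad\text{for all nonempty } J\subset I .
\end{equation}
These conditions come from the theory of Liouville systems and of logarithmic Hardy--Littlewood--Sobolev inequalities \cite{CSW,SW}. When all of them are strict, global solutions were obtained by free energy methods in \cite{Wo} (bounded domains), \cite{EVC} (two species) and \cite{HT,KW1}. The borderline case in which only $\Lambda_I(m)$ vanishes is treated in \cite{KW2}.

Less is known in the opposite direction. The identity
\begin{equation}\label{virial}
\ddt\sum_i\frac1{d_i}\int|x|^2u_i\dx=\frac{\Lambda_I(m)}{2\pi}
\end{equation}
gives blowup if $\Lambda_I(m)<0$ and the moments are finite. It gives nothing when \eqref{LJ} fails only for a proper subfamily $J$. The evolution of the second moment of that subfamily involves the force exerted by the other populations. For radial solutions this force points to the origin, and blowup follows, as Conca, Espejo and Vilches showed for two species \cite{CEV}. Without symmetry its contribution has no sign, because the other populations may pull the subfamily apart. To our knowledge it has remained open whether they can prevent blowup in this way, even for two species with a common attractant. Our main result says that they cannot.

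\begin{theorem}[Sharp criterion for blowup]\label{main}
Assume \eqref{coop}. The solution of \eqref{equ}--\eqref{ini} is global if and only if $m\in\A$. More precisely, let $\sigma\ge0$ satisfy $\Lambda(\sigma)<0$.
\begin{itemize}
\item[(i)] If $\sigma\le m$, then
\[
T\le\frac{2\pi}{|\Lambda(\sigma)|}\sum_i\frac1{d_i}\int|x|^2u_{0,i}\dx .
\]
\item[(ii)] If $\sigma\le\int_{\{|x-x_0|<R\}}u_0\dx$ for some $x_0$ and $R$, and $\sum_im_i\le M$, then $T\le C_*R^2$. The constant $C_*$ depends only on $\sigma$, $M$ and the coefficients of the system.
\end{itemize}
\end{theorem}

The substitution $u_i=d_i\rho_i/\chi_i$, $a_{ij}=\chi_i\chi_j/(d_id_j)$ gives the answer for the model of \cite{CEV,EVC}.

\begin{corollary}\label{two}
Let $\chi_1,\chi_2>0$. A solution of
\[
\partial_t\rho_i=d_i\Delta\rho_i-\chi_i\nabla\cdot(\rho_i\nabla c)\quad(i=1,2),\qquad -\Delta c=\rho_1+\rho_2,
\]
with masses $\theta_1,\theta_2$ is global if and only if
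\[
\theta_1\le\frac{8\pi d_1}{\chi_1},\qquad \theta_2\le\frac{8\pi d_2}{\chi_2},\qquad
(\theta_1+\theta_2)^2\le8\pi\Big(\frac{d_1\theta_1}{\chi_1}+\frac{d_2\theta_2}{\chi_2}\Big).
\]
\end{corollary}

\begin{remark}\label{signs}
The sign condition in \eqref{coop} cannot be dropped. If $d_1=d_2$, $a_{11}=a_{22}=1$ and $a_{12}=-1$, then $u_1=u_2$ may be a solution of the heat equation of any mass. For an arbitrary symmetric matrix it is still true that $m\in\A$ if and only if \emph{all} solutions of mass $m$ are global; see Proposition \ref{global}.
\end{remark}

The same method determines the large time behavior for every $m\in\A$, including the whole critical boundary.

\begin{theorem}[Self-similar asymptotics with partial condensation]\label{asym}
Assume \eqref{coop} and let $m\in\A$. Among the zeros $\sigma$ of $\Lambda$ with $0\le\sigma\le m$ there is a largest one, $\sigma^*$. There is a vector $U$ of radial nonincreasing functions, with $\int U\dx=m-\sigma^*$, such that every solution of mass $m$ satisfies
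\[
t\,u(\sqrt t\,x,t)\weak\sigma^*\delta_0+U(x)\qquad\text{as } t\to\infty .
\]
The convergence holds in $L^1\cap L^\infty$ outside any neighborhood of the origin. If $\sigma^*=0$, it holds in $(L^1\cap L^\infty)(\R^2)$, and $t^{-1}U(x/\sqrt t)$ is the only self-similar solution with mass $m$ and a bounded profile.
\end{theorem}

If all $a_{ii}\ge0$, concavity in each variable shows that $\sigma^*_i\in\{0,m_i\}$. Thus, on the scale $\sqrt t$, the populations that belong to some $J$ with $\Lambda_J(m)=0$ condense entirely, and all the others spread.

Finally, we describe the masses that collapse when $m\notin\A$.

\begin{theorem}[Quantization of collapsing masses]\label{quant}
Assume \eqref{coop} and let $T<\infty$. There are a finite nonempty set $\mathcal S$ and a function $u_T\in L^1$ such that
\begin{equation}\label{final}
u(t)\weak\sum_{z\in\mathcal S}\beta(z)\delta_z+u_T\qquad\text{as } t\nearrow T .
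\end{equation}
Each $\beta(z)$ is a finite sum of nonzero vectors $\sigma\in\A$ with $\Lambda(\sigma)=0$.
\end{theorem}

For $n=1$ this is Suzuki's quantization in multiples of $8\pi$; see \cite{Su} and the discussion in \cite{CGMN}, where a collapse of mass $16\pi$ is constructed. Collapses of two species were studied in \cite{ESS}.

Our starting point is the method of Biler, Karch and Zienkiewicz \cite{BKZ} for a single equation. They combine local moments, rescaling and estimates of the mass in annuli. In this way they bound the blowup time when one disc carries a supercritical mass, however the remaining mass is placed, and they use this bound to limit the mass that can concentrate. Theorem \ref{main}(ii) extends their uniform bound to systems.

The new difficulty is that the remaining mass may lie inside the disc, and may belong to populations that make $\Lambda$ positive. We remove these populations from the moment by subtracting the moments of their symmetric decreasing rearrangements $u_i^*$. In its simplest form, our estimate reads
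\begin{equation}\label{idea}
\ddt\Big(\sum_{i\in I}\frac1{d_i}\int|x|^2u_i\dx-\sum_{i\notin J}\frac1{d_i}\int|x|^2u_i^*\dx\Big)\le\frac{\Lambda_J(m)}{2\pi},
\end{equation}
and the quantity in parentheses is nonnegative. Proposition \ref{defect} is a local version of \eqref{idea} which can also compare two different solutions. The free energy is not used.

Parabolic symmetrization is classical \cite{MR}, and it was applied to chemotaxis in \cite{DNR} to obtain upper bounds. The idea of playing an isoperimetric inequality against an exact identity appears in \cite{CK} for Liouville systems. It also appears in \cite{GGL}, where rearrangements and the second moment give the uniqueness of the Oseen vortex. The uniqueness argument in Theorem \ref{asym} is close in spirit to the latter.

\subsection*{Notations}
Inequalities between vectors, and the maximum $\sigma\vee\tilde\sigma$, are taken componentwise. We write $|\sigma|=\sum_i|\sigma_i|$ and $|\nabla v|=\sum_i|\nabla v_i|$. Open discs are denoted by $B_r(x)$, and $B_r=B_r(0)$. The symbol $\weak$ means convergence of measures against continuous compactly supported functions. The number $M$ is an upper bound for $|m|$ for all solutions under consideration. Constants $C$ depend only on $M$, $A$ and the $d_i$. We fix a smooth nonincreasing function $\omega$ with $\omega=1$ on $[0,1]$ and $\omega=0$ on $[2,\infty)$. The system and the masses are invariant under translations and under the scaling
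\begin{equation}\label{scale}
u^\lambda(x,t)=\lambda^2u(\lambda x,\lambda^2t).
\end{equation}

\section{Proof of global existence}\label{sec2}

In this section $A$ is any symmetric matrix. We put
\[
\varrho=\sum_i\frac{u_i}{d_i},\qquad Q(s,t)=\int_{\{|x|^2<s\}}u(x,t)\dx,\qquad
e_R(t)=\int_{\{|x|\ge R\}}\frac R{|x|}\,|u(x,t)|\dx .
\]
With the weight $\psi_R(x)=\int_{|x|^2}^\infty\omega(s/R^2)\ds$ we define the local moment
\[
w_R(t)=\int\psi_R\,\varrho\dx=\sum_i\frac1{d_i}\int_0^\infty\omega(s/R^2)\,Q_i(s,t)\ds .
\]

\begin{lemma}\label{moments}
For $\psi\in C_c^2(\R^2)$ and $R>0$,
\begin{align}
\Big|\ddt\int\psi\varrho\dx\Big|&\le C\|D^2\psi\|_\infty,\label{lip}\\
\Big|\ddt w_R(t)+\frac1{2\pi}\Lambda\big(Q(R^2,t)\big)\Big|&\le Ce_R(t).\label{locmom}
\end{align}
\end{lemma}

\begin{proof}
Since $A$ is symmetric,
\[
\ddt\int\psi\varrho\dx=\int|u|\Delta\psi\dx-\frac1{4\pi}\sum_{i,j}a_{ij}\iint H(x,y)u_i(x)u_j(y)\dx\dy,
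\]
where $H(x,y)=(\nabla\psi(x)-\nabla\psi(y))\cdot(x-y)/|x-y|^2$. This gives \eqref{lip}.

For $\psi=\psi_R$ we have $\Delta\psi=-4$ on $B_R$ and $H=-2$ on $B_R\times B_R$. These two sets contribute $-\Lambda(Q(R^2,t))/2\pi$. The function $\psi_R$ is supported in $B_{2R}$, with $|\nabla\psi_R|\le CR$ and $|D^2\psi_R|\le C$. Hence $|H|\le CR/\max\{|x|,|y|\}$ outside $B_R\times B_R$, and the remaining terms are bounded by $Ce_R$.
\end{proof}

We need two facts from \cite{AS} on bounded nonnegative weak solutions of
\[
f_t=d\,\nabla\cdot(\nabla f-fb),\qquad b\in L^\infty,
\]
in a cylinder $B\times(t_1,t_2]$. First, they satisfy interior H\"older estimates, up to the time $t_2$, in terms of $d$, $\|f\|_\infty$ and $\|b\|_\infty$. Second, by the Harnack inequality, a solution that vanishes at a point of $B\times\{t_2\}$ vanishes identically. We call this the strong maximum principle.

The next lemma is a scale invariant form of the usual $\e$-regularity, cf.\ \cite{SS}.

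\begin{lemma}\label{eps}
There is $\e_0>0$, depending only on $M$, $A$ and the $d_i$, with the following property. Suppose that $[t_0-r^2,t_0]\subset[0,T)$ and that $\int_{B_r(x_0)}\varrho\dx\le\e_0$ on this time interval. Then $|\nabla v|\le C/r$ in $B_{r/8}(x_0)\times[t_0-r^2/2,t_0]$. Moreover, $r^2u(x_0+rx,t_0+r^2t)$ is bounded by $C$ in a fixed H\"older space on $B_{1/8}\times[-1/2,0]$.
\end{lemma}

\begin{proof}
After translation and scaling, $r=1$ and $(x_0,t_0)=(0,0)$. Put $\ell(x,t)=\min\{1-|x|,\sqrt{1+t}\}$, and let $(x_1,t_1)$ maximize $\ell^2|u|$ in $B_1\times(-1,0]$.

Suppose that the maximum exceeds $16$. Then $\lambda=|u(x_1,t_1)|^{-1/2}\le\ell(x_1,t_1)/4$, so $\ell\ge\ell(x_1,t_1)/2$ in $B_{2\lambda}(x_1)\times[t_1-4\lambda^2,t_1]$. The solution $\hat u=\lambda^2u(x_1+\lambda x,t_1+\lambda^2t)$ therefore satisfies $|\hat u(0,0)|=1$, and $|\hat u|\le4$ in $B_2\times[-4,0]$. By \eqref{eqv}, $|\nabla\hat v|\le C$ in $B_1\times[-4,0]$. The H\"older estimate gives $\int_{B_1}\hat\varrho(x,0)\dx\ge1/C$, which is impossible if $\e_0$ is small.

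Thus $|u|\le64$ in $B_{1/2}\times[-3/4,0]$. Another application of \eqref{eqv} and of the H\"older estimate completes the proof.
\end{proof}

All our limiting arguments concern sequences of the following kind. Quantities associated with $u^\nu$ carry the index $\nu$.

\begin{definition}
Let $u^\nu$ be solutions that exist on $[0,1]$, with $|m^\nu|\le M$, and let $t_*\in\{0,1\}$. The sequence is \emph{focused at time $t_*$ with mass $\beta$} if $u^\nu(t_*)\weak\beta\delta_0$.
\end{definition}

A part of the mass may escape to infinity, and nothing is assumed about that part.

\begin{remark}\label{zoom}
Suppose that $u^\nu(t_\nu)\weak\mu$, and let $\beta=\mu(\{z\})$. A diagonal argument shows that
\[
\lambda_\nu^2u^\nu(z+\lambda_\nu x,t_\nu)\weak\beta\delta_0
\]
if $\lambda_\nu\to0$ slowly enough. If the solutions exist for a fixed time after $t_\nu$, we obtain by \eqref{scale} a sequence focused at time $0$ with mass $\beta$. If they exist for a fixed time before $t_\nu$, we obtain one focused at time $1$.
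\end{remark}

For $L\ge1$ we introduce a cutoff and the error that it produces:
\[
\zeta_L(x)=\omega(|x|^2/L^2)^2,\qquad \eta_L(t)=\int_{\{L\le|x|\le2L\}}|u|\,(1+|\nabla v|)\dx .
\]
The next lemma separates the focused mass from the rest by an annulus that stays almost empty.

\begin{lemma}\label{spread}
Let $u^\nu$ be focused at time $t_*$ with mass $\beta$. There are $L_\nu\to\infty$ such that
\begin{equation}\label{cut}
\int_0^1\eta^\nu_{L_\nu}\dt\to0,\qquad \sup_{0\le t\le1}\Big|\int\zeta_{L_\nu}u^\nu\dx-\beta\Big|\to0 .
\end{equation}
For every $R>0$,
\begin{equation}\label{tail}
\limsup_{\nu\to\infty}\sup_{0\le t\le1}\Big(|Q^\nu(R^2,t)-\beta|+e^\nu_R(t)\Big)\le CR^{-2}.
\end{equation}
Moreover, $\Lambda(\beta)\ge0$ if $t_*=0$, and $\Lambda(\beta)\le0$ if $t_*=1$.
\end{lemma}

\begin{proof}
Let $L_\nu\to\infty$ so slowly that the mass of $u^\nu(t_*)$ in $\{1/L_\nu\le|x|\le4L_\nu\}$ tends to zero. Apply \eqref{lip} to a function $0\le\psi\le1$ that equals $1$ for $R\le|x|\le3L_\nu$, is supported in $\{R/2\le|x|\le4L_\nu\}$, and has $|D^2\psi|\le CR^{-2}$. We get
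\begin{equation}\label{annulus}
\limsup_{\nu\to\infty}\sup_{0\le t\le1}\int_{\{R\le|x|\le3L_\nu\}}|u^\nu|\dx\le CR^{-2}.
\end{equation}
Since $R$ is arbitrary, the mass in $\{L_\nu/2\le|x|\le3L_\nu\}$ tends to zero uniformly in $t$. For large $\nu$, Lemma \ref{eps} with $r=\sqrt t$ gives $|\nabla v^\nu(x,t)|\le C/\sqrt t$ when $L_\nu\le|x|\le2L_\nu$. The first part of \eqref{cut} follows. So does the second, because $|\ddt\int\zeta_Lu_i\dx|\le C\eta_L$ by \eqref{equ}. Now \eqref{tail} is a consequence of \eqref{cut} and \eqref{annulus}.

The function $\psi_R$ is largest at the origin, so $\psi_R\le\psi_R(0)\zeta_{L_\nu}$ for large $\nu$. By \eqref{cut},
\[
\limsup_{\nu\to\infty}w^\nu_R(1-t_*)\le\psi_R(0)\sum_i\frac{\beta_i}{d_i}=\lim_{\nu\to\infty}w_R^\nu(t_*).
\]
On the other hand, \eqref{locmom} and \eqref{tail} give
\[
\limsup_{\nu\to\infty}\Big|w_R^\nu(1)-w_R^\nu(0)+\frac{\Lambda(\beta)}{2\pi}\Big|\le CR^{-2}.
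\]
Letting $R\to\infty$, we obtain the sign of $\Lambda(\beta)$ in both cases.
\end{proof}

The formation of Dirac masses is proved as in \cite{SS}.

\begin{lemma}\label{collapse}
If $T<\infty$, then \eqref{final} holds with a finite nonempty set $\mathcal S$ and nonzero vectors $\beta(z)\ge0$. Moreover, $\beta_i(z)<m_i$ whenever $m_i>0$.
\end{lemma}

\begin{proof}
By \eqref{lip}, $\varrho(t)$ converges to a finite measure $\varrho_T$ as $t\nearrow T$. The same estimate for $\psi=\zeta_L$, together with the conservation of mass, shows that the family $\{\varrho(t)\}_{t<T}$ is tight. Let $\mathcal S=\{z:\varrho_T(\{z\})\ge\e_0\}$, a finite set.

For times close to $T$, Lemma \ref{eps} applies around each $x_0\notin\mathcal S$, and it applies with a common radius for all large $|x_0|$. Hence $u$ and $\nabla v$ are bounded outside any neighborhood of $\mathcal S$. In particular $\mathcal S\ne\emptyset$. Outside $\mathcal S$, $u(t)$ converges locally uniformly to an integrable function $u_T$. By the strong maximum principle, $u_{T,i}>0$ there if $m_i>0$.

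Let $\psi$ be a cutoff that equals $1$ near $z\in\mathcal S$ and vanishes near the other points of $\mathcal S$. Then $\ddt\int\psi u_i\dx$ is bounded, so $\int\psi u_i\dx$ has a limit at $T$. This proves \eqref{final}, with $\beta(z)\ne0$. The strict inequality follows from $\int u_{T,i}\dx>0$.
\end{proof}

\begin{proposition}\label{global}
Let $A$ be symmetric. If $m\in\A$, then every solution of mass $m$ is global. If $m\notin\A$, then some solution of mass $m$ blows up in finite time.
\end{proposition}

\begin{proof}
Suppose that $m\in\A$ and $T<\infty$. Let $\beta=\beta(z)$ be given by Lemma \ref{collapse}. We can write $\beta=\theta\sigma$ with $0<\theta<1$, $0\le\sigma\le m$ and $\sigma\ne0$. Then
\[
\Lambda(\beta)=\theta^2\Lambda(\sigma)+8\pi\theta(1-\theta)|\sigma|>0 .
\]
But Remark \ref{zoom}, with $t_\nu\nearrow T$, gives a sequence focused at time $1$ with mass $\beta$. This contradicts Lemma \ref{spread}.

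Now let $0\le\sigma\le m$ and $\Lambda(\sigma)<0$. Take a bounded probability density $\varphi$ and the data
\[
u_0^\nu(x)=\sigma\nu^2\varphi(\nu x)+(m-\sigma)\nu^{-2}\varphi(x/\nu)\weak\sigma\delta_0 .
\]
By Lemma \ref{spread}, only finitely many of the corresponding solutions exist on $[0,1]$.
\end{proof}

\section{Blowup caused by a supercritical subfamily}\label{sec3}

From now on we assume \eqref{coop}. The blowup part of Theorem \ref{main} rests on a differential inequality for the defect of the local moment (Proposition \ref{defect}) and on its consequence for focused sequences (Proposition \ref{rigid}).

\subsection{The defect of the local moment}

Given a solution $u$ and $L\ge1$, define the \emph{concentration function} $k=(k_i)$ by
\[
k_i(s,t)=\sup_{|E|\le\pi s}\int_E\zeta_L(x)u_i(x,t)\dx,\qquad s\ge0 .
\]
Primes will denote derivatives in $s$. The function $k_i$ is concave and nondecreasing in $s$, continuous in $t\ge0$, and Lipschitz in $(s,t)$ for $t$ in compact subsets of $(0,T)$. It satisfies
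\[
k(0,t)=0,\qquad k(\infty,t)=\int\zeta_Lu\dx,\qquad k(s,t)\ge Q(s,t)\ \text{ for } s\le L^2 .
\]
The symmetric decreasing rearrangement of $\zeta_Lu_i$ equals $k_i'(|x|^2,t)/\pi$. Rearrangement preserves Lipschitz continuity, so $k_i'(\cdot,t)$ is bounded and locally Lipschitz on $(0,\infty)$ for $t>0$.

The following lemma is a localized version, for systems, of the inequality in \cite{DNR,MR}.

\begin{lemma}\label{symm}
For almost all $(s,t)$,
\begin{equation}\label{sub}
\frac1{d_i}\partial_tk_i\le4sk_i''+\frac1\pi k_i'\,(Ak)_i+C\eta_L(t)(1+k_i').
\end{equation}
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_L$ and $f=\zeta u_i$. Then
\begin{equation}\label{eqf}
\frac1{d_i}f_t=\Delta f-\nabla\cdot(f\nabla v_i+2u_i\nabla\zeta)+g,\qquad g=u_i\Delta\zeta+u_i\nabla v_i\cdot\nabla\zeta,
\end{equation}
and $\|g\|_1\le C\eta_L$. Fix $(s,t)$ where $\partial_tk_i$ and $k_i''$ exist, and put $h=k_i'(s,t)/\pi$.

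If $h=0$, then $k_i''=0$. The function $\int f\dx-k_i(s,\cdot)$ is nonnegative and vanishes at $t$. Hence $\partial_tk_i=d_i\int g\dx$, and \eqref{sub} holds.

Let $h>0$. Choose $E$ with $\{f>h\}\subset E\subset\{f\ge h\}$ and $|E|=\pi s$. The function $k_i(s,\cdot)-\int_Ef\dx$ is nonnegative and vanishes at $t$, so $\partial_tk_i=\int_Ef_t\dx$. We integrate the terms of \eqref{eqf} over $E$, using that $\nabla f$ and $\Delta f$ vanish almost everywhere on $\{f=h\}$.

\emph{Diffusion.} If $h$ is a regular value of $f$, the coarea formula gives $\int_{\{f=h\}}|\nabla f|^{-1}=-\pi^2/k_i''$. By the isoperimetric inequality, the squared length of $\{f=h\}$ is at least $4\pi^2s$. The Cauchy--Schwarz inequality now yields
\[
\int_E\Delta f\dx=-\int_{\{f=h\}}|\nabla f|\le4sk_i'' .
\]
If $h$ is a critical value, approximation by regular values from above gives $\int_E\Delta f\dx\le0$. The critical values form a null set by Sard's theorem, so $k_i''=0$ for almost all such $s$. Thus $\int_E\Delta f\dx\le4sk_i''$ for almost every $s$ with $h>0$.

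\emph{Drift.} Near the compact set $\{f\ge h\}$ we have $f\nabla v_i+2u_i\nabla\zeta=fb$, with the smooth field $b=\nabla(v_i+2\log\zeta)$. Since $\int\nabla\cdot((f-h)_+b)\dx=0$,
\[
-\int_E\nabla\cdot(fb)\dx=-h\int_E\nabla\cdot b\dx=h\sum_ja_{ij}\int_Eu_j\dx-2h\int_E\Delta\log\zeta\dx .
\]
On $E$ we have $h\le\zeta u_i$. The function $\zeta|\Delta\log\zeta|$ is bounded by $C$ and vanishes in $B_L$. So the last term is at most $C\eta_L$. Also $0\le\int_E(1-\zeta)u_j\dx\le\eta_L$, because $E\subset B_{2L}$. Finally, $\int_E\zeta u_j\dx\le k_j(s,t)$, with equality for $j=i$. By \eqref{coop},
\[
\sum_ja_{ij}\int_Eu_j\dx\le(Ak)_i+C\eta_L,
\]
and \eqref{sub} follows.
\end{proof}

Constant vectors satisfy \eqref{sub} without the error term, and the maximum of two solutions of \eqref{sub} satisfies an inequality of the same form. We use this with a comparison function $\tilde k$ of one of two kinds.
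\begin{itemize}
\item[(a)] $\tilde k$ is a constant vector $\sigma\ge0$ with $|\sigma|\le M$. In this case we put $\tilde\eta=0$.
\item[(b)] $\tilde k$ is the concentration function of a second solution $\tilde u$, with its own radius $\tilde L$ and error $\tilde\eta$. In this case we put $\sigma=0$.
\end{itemize}
Let $K=k\vee\tilde k$, so that $K(0,t)=\sigma$. For $2R\le L$ the \emph{defect}
\[
W_R(t)=\sum_i\frac1{d_i}\int_0^\infty\omega(s/R^2)\big(K_i(s,t)-Q_i(s,t)\big)\ds
\]
has a nonnegative integrand.

\begin{proposition}\label{defect}
If the solutions involved exist on $[0,\tau]$, then
\[
0\le W_R(\tau)\le W_R(0)+\frac{\tau\Lambda(\sigma)}{2\pi}+C\int_0^\tau\mathcal E(t)\dt,
\]
where
\[
\mathcal E(t)=|K(\infty,t)-Q(R^2,t)|+e_R(t)+(1+R^2)\big(\eta_L(t)+\tilde\eta(t)\big).
\]
\end{proposition}

\begin{proof}
On the set $P_i=\{k_i>\tilde k_i\}$ the first derivatives of $K_i$ are those of $k_i$, and $(Ak)_i\le(AK)_i$ by \eqref{coop}. Almost everywhere on the complement, the same is true with $\tilde k$ in place of $k$. Kato's inequality gives $K_i''\ge\mathbf 1_{P_i}k_i''+(1-\mathbf 1_{P_i})\tilde k_i''$. Since $K_i'\ge0$, Lemma \ref{symm} implies that for almost every $t$
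\[
\frac1{d_i}\partial_tK_i\le4sK_i''+\frac1\pi K_i'\,(AK)_i+C(\eta_L+\tilde\eta)(1+K_i')
\]
in the sense of distributions on $(0,\infty)$.

We test this with $\omega_R(s)=\omega(s/R^2)$ and sum over $i$. There is no boundary term at $s=0$, because $K'$ is bounded. The symmetry of $A$ gives
\[
4|K|'-\frac1\pi\sum_iK_i'(AK)_i=\frac1{2\pi}\big(\Lambda(K)\big)' .
\]
Therefore
\begin{align*}
\ddt(W_R+w_R)&\le-\frac1{2\pi}\int_0^\infty\omega_R\big(\Lambda(K)\big)'\ds-4\int_0^\infty s\,\omega_R'\,|K|'\ds+C\mathcal E\\
&\le\frac{\Lambda(\sigma)-\Lambda(K(R^2,t))}{2\pi}+C|K(2R^2,t)-K(R^2,t)|+C\mathcal E .
\end{align*}
Since $Q(R^2,t)\le K(R^2,t)\le K(2R^2,t)\le K(\infty,t)$, the last line is at most
\[
\frac{\Lambda(\sigma)-\Lambda(Q(R^2,t))}{2\pi}+C\mathcal E .
\]
By \eqref{locmom}, the term $\Lambda(Q(R^2,t))$ cancels when we subtract $\ddt w_R$. Integration in time completes the proof.
\end{proof}

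\subsection{Uniform bound for the blowup time}

For a focused sequence, $k^\nu$ denotes the concentration function with the radius $L_\nu$ of Lemma \ref{spread}.

\begin{proposition}\label{rigid}
Let $u^\nu$ be focused at time $0$ with mass $\beta$, and let $S>0$.
\begin{itemize}
\item[(i)] If $0\le\sigma\le\beta$, then
\[
\limsup_{\nu\to\infty}\sum_i\frac1{d_i}\int_0^S\big(\sigma_i-Q_i^\nu(s,1)\big)_+\ds\le\frac{\Lambda(\sigma)}{2\pi}.
\]
In particular, $\beta\in\A$.
\item[(ii)] Let $\tilde u^\nu$ also be focused at time $0$ with mass $\beta$. Then, at $t=1$, the difference of any two of $Q^\nu$, $k^\nu$, $\tilde Q^\nu$, $\tilde k^\nu$ tends to zero in $L^1(0,S)$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $K^\nu=k^\nu\vee\sigma$ in (i). In (ii), take $K^\nu=k^\nu\vee\tilde k^\nu$ and $\sigma=0$. In both cases $K^\nu(\infty,t)\to\beta$ uniformly in $t$, by \eqref{cut}. Since $Q^\nu(s,0)\to\beta$ for every $s>0$, we have $W_R^\nu(0)\to0$ for each fixed $R$. By \eqref{cut} and \eqref{tail}, $\limsup_\nu\int_0^1\mathcal E^\nu\dt\le CR^{-2}$. For $R^2\ge S$, Proposition \ref{defect} gives
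\[
\limsup_{\nu\to\infty}\sum_i\frac1{d_i}\int_0^S(K_i^\nu-Q_i^\nu)(s,1)\ds\le\frac{\Lambda(\sigma)}{2\pi}+CR^{-2}.
\]
Let $R\to\infty$. In the first case $K_i^\nu-Q_i^\nu\ge(\sigma_i-Q_i^\nu)_+$, which proves (i). In the second case $K^\nu-Q^\nu\to0$ in $L^1(0,S)$. Exchanging the two sequences, we also get $K^\nu-\tilde Q^\nu\to0$. Since $Q^\nu\le k^\nu\le K^\nu$ and $\tilde Q^\nu\le\tilde k^\nu\le K^\nu$ on $(0,S)$ for large $\nu$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Fix $\tau<T$ and apply Proposition \ref{defect} with $\tilde k=\sigma$. Since $K\le m$,
\[
W_R(0)\le\sum_i\frac1{d_i}\int_0^\infty\big(m_i-Q_i(s,0)\big)\ds=\int|x|^2\varrho(x,0)\dx,
\]
and $|K(\infty,t)-Q(R^2,t)|\le|m-Q(R^2,t)|$. On $[0,\tau]$ the field $\nabla v$ is bounded and the functions $u(t)$ form a compact subset of $L^1$. Hence $\int_0^\tau\mathcal E\dt\to0$ when first $L\to\infty$ and then $R\to\infty$. We obtain
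\[
0\le\int|x|^2\varrho(x,0)\dx+\frac{\tau\Lambda(\sigma)}{2\pi},
\]
which is the required bound.

(ii) Suppose that there is no such $C_*$. After translation and scaling, we find solutions $u^\nu$ on $[0,1]$ with $|m^\nu|\le M$, and radii $R_\nu\to0$, such that $\int_{B_{R_\nu}}u^\nu(x,0)\dx\ge\sigma$. Along a subsequence $u^\nu(0)\weak\mu$, and $\beta=\mu(\{0\})\ge\sigma$. Remark \ref{zoom} gives a sequence focused at time $0$ with mass $\beta$. By Proposition \ref{rigid}(i), $\Lambda(\sigma)\ge0$, a contradiction.

It remains to prove the criterion itself. If $m\in\A$, the solution is global by Proposition \ref{global}. If $m\notin\A$, there are $0\le\sigma\le m$ and $0<\theta<1$ with $\Lambda(\theta\sigma)<0$. For large $R$ we have $\theta\sigma\le\int_{B_R}u_0\dx$, and (ii) shows that $T<\infty$.
\end{proof}

\section{Proofs of the results on concentration of mass}\label{sec4}

\subsection{Global solutions}

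\begin{proof}[Proof of Theorem \ref{asym}]
Let $u$ and $\tilde u$ be solutions of mass $m$, possibly equal, and let $\lambda_\nu,\tilde\lambda_\nu\to\infty$. The rescaled solutions $u^{\lambda_\nu}$ and $\tilde u^{\tilde\lambda_\nu}$ are focused at time $0$ with mass $m$. By \eqref{tail}, their values at $t=1$ are tight. Along a subsequence these values converge to measures $\mu$ and $\tilde\mu$ of mass $m$.

\emph{Step 1: the limit is radial and unique.} Put $q(s)=\mu(B_{\sqrt s})$. Then $Q^\nu(\cdot,1)\to q$ almost everywhere. By Proposition \ref{rigid}(ii), $k^\nu(\cdot,1)\to q$ in $L^1_{\rm loc}$. The functions $k_i^\nu$ are concave and uniformly bounded, and $q_i$ is monotone. It follows that $q$ is continuous on $(0,\infty)$ and that the convergence is pointwise there. The same proposition gives $\tilde\mu(B_{\sqrt s})=q(s)$.

For every nonempty bounded open set $E$,
\[
\mu_i(E)\le\liminf_{\nu\to\infty}k_i^\nu(|E|/\pi,1)=q_i(|E|/\pi).
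\]
Define $\sigma^*=\mu(\{0\})$ and $\hat\mu=\mu-\sigma^*\delta_0$. Given a bounded Borel set $F$, apply the last inequality to open sets that contain $F\cup\{0\}$ and whose measures tend to $|F|$. We get $\hat\mu_i(F)\le\hat\mu_i(B)$, where $B$ is the disc centered at $0$ with $|B|=|F|$. Thus $\hat\mu_i$ has a density $U_i$, and centered discs maximize the integral of $U_i$ among sets of a given measure.

Consequently, for each $r$, the essential infimum of $U_i$ in $B_r$ is at least its essential supremum outside $B_r$. So $U_i$ is radial and nonincreasing, and
\[
\mu=q(0+)\,\delta_0+\frac1\pi\,q'(|x|^2)\dx .
\]
The same formula holds for $\tilde\mu$, hence $\tilde\mu=\mu$. The solutions and the sequences were arbitrary. Therefore $u^\lambda(1)\weak\mu$ as $\lambda\to\infty$, and $\mu$ is the same for all solutions of mass $m$. Note also that
\begin{equation}\label{selfsim}
u^\lambda(x,t)=t^{-1}u^{\lambda\sqrt t}(x/\sqrt t,1).
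\end{equation}

\emph{Step 2: the atom.} If $0\le\sigma\le m$ and $\Lambda(\sigma)=0$, then Proposition \ref{rigid}(i) gives $q\ge\sigma$. Hence $\sigma^*\ge\sigma$.

To see that $\sigma^*$ is itself a zero of $\Lambda$, integrate \eqref{locmom} for $u^\lambda$ over $1\le t\le2$ and let $\lambda\to\infty$. Using \eqref{selfsim} and $0\le w_R\le CR^2$, we obtain
\[
\Big|\int_1^2\Lambda\big(q(R^2/t)\big)\dt\Big|\le CR^2+C\int\min\{1,R/|x|\}\,|U|\dx .
\]
As $R\to0$, this gives $\Lambda(\sigma^*)=0$.

\emph{Step 3: strong convergence.} Fix $\delta>0$; if $\sigma^*=0$, we also allow $\delta=0$. Since $U\in L^1$, Step 1 and tightness give $0<r<1$ such that $\int_{B_r(x)}\varrho^\lambda(y,1)\dy\le\e_0$ for all $|x|\ge\delta$ and all large $\lambda$. By \eqref{selfsim}, the same bound holds for $1/2\le t\le1$ with the radius $r/2$.

Lemma \ref{eps} shows that the functions $u^\lambda(\cdot,1)$ are uniformly bounded and uniformly H\"older continuous on $\{|x|\ge\delta\}$. They are tight, so they are also uniformly small at infinity. Hence they converge to $U$ in $L^1\cap L^\infty$ on that set.

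If $\sigma^*=0$, then $u^\lambda(t)\to t^{-1}U(\cdot/\sqrt t)$ in $(L^1\cap L^\infty)(\R^2)$, locally uniformly in $t>0$. Passing to the limit in the Duhamel formula, we see that the limit is a solution. Any self-similar solution with mass $m$ and a bounded profile may be taken as $u$ after a shift in time. Its profile must therefore be $U$.
\end{proof}

\subsection{Solutions that blow up}

As in \cite{Su}, we show that no diffuse mass remains on the parabolic scale. The atoms are then identified by Lemma \ref{spread} and Proposition \ref{rigid}.

\begin{proof}[Proof of Theorem \ref{quant}]
Formula \eqref{final} was proved in Lemma \ref{collapse}. Fix $z\in\mathcal S$. By Remark \ref{zoom}, there is a sequence $u^\nu$ focused at time $1$ with mass $\beta=\beta(z)$. By \eqref{lip}, we may assume that $\varrho^\nu(t)\weak\varrho_t$ for every $t\in[0,1]$. Put
\[
G=\{(x,t)\in\R^2\times(0,1]:\ \varrho_t(\{x\})<\e_0\}.
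\]
Each time slice $G_t$ is the plane with finitely many points removed, so it is connected.

Let $(x_0,t_0)\in G$. Choose $0\le\psi\in C_c^2$, equal to $1$ near $x_0$, with $\int\psi\,{\rm d}\varrho_{t_0}<\e_0$. By \eqref{lip}, the integrals $\int\psi\varrho^\nu(t)\dx$ stay below a number smaller than $\e_0$ for large $\nu$ and $t$ near $t_0$. Thus $G$ is relatively open, and Lemma \ref{eps} applies near each of its points. Along a subsequence, $u^\nu\to u^\infty$ locally uniformly in $G$, and $\nabla v^\nu$ converges weakly-$*$ in $L^\infty_{\rm loc}(G)$. Each $u_i^\infty$ is then a nonnegative weak solution of a linear equation with a locally bounded drift.

Let $Z$ be the set of $t\in(0,1]$ such that $u^\infty(\cdot,t)=0$ on $G_t$. It contains $1$, and it is closed in $(0,1]$ by continuity. Let $t\in Z$. By the strong maximum principle, $u^\infty$ vanishes in some cylinder $B\times(t-h,t]\subset G$. For $t'\in(t-h,t]$, the zero set of $u^\infty(\cdot,t')$ is therefore nonempty. It is closed in $G_{t'}$, and it is open by the same principle. Hence $(t-h,t]\subset Z$. It follows that $Z=(0,1]$.

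Along a further subsequence, we thus have
\[
u^\nu(1/2)\weak\sum_{p=1}^N\sigma^p\delta_{x_p}
\]
with distinct points $x_p$ and nonzero vectors $\sigma^p$. By \eqref{tail}, $\sum_p\sigma^p=\beta$. Apply Remark \ref{zoom} at $(x_p,1/2)$ in both directions of time. Forward in time, Proposition \ref{rigid}(i) gives $\sigma^p\in\A$. Backward in time, Lemma \ref{spread} gives $\Lambda(\sigma^p)\le0$. Hence $\Lambda(\sigma^p)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} D. G. Aronson, J. Serrin, \emph{Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal. 25 (1967), 81--122.

\bibitem{BKZ} P. Biler, G. Karch, J. Zienkiewicz, \emph{Optimal criteria for blowup of radial and $N$-symmetric solutions of chemotaxis systems}, Nonlinearity 28 (2015), 4369--4387.

\bibitem{BDP} A. Blanchet, J. Dolbeault, B. Perthame, \emph{Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions}, Electron. J. Differential Equations 2006, No. 44.

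\bibitem{CK} S. Chanillo, M. K.-H. Kiessling, \emph{Conformally invariant systems of nonlinear PDE of Liouville type}, Geom. Funct. Anal. 5 (1995), 924--947.

\bibitem{CSW} M. Chipot, I. Shafrir, G. Wolansky, \emph{On the solutions of Liouville systems}, J. Differential Equations 140 (1997), 59--105.

\bibitem{CGMN} C. Collot, T.-E. Ghoul, N. Masmoudi, V. T. Nguyen, \emph{Singularity formed by the collision of two collapsing solitons in interaction for the 2D Keller--Segel system}, arXiv:2409.05363.

\bibitem{CEV} C. Conca, E. Espejo, K. Vilches, \emph{Remarks on the blowup and global existence for a two species chemotactic Keller--Segel system in $\R^2$}, European J. Appl. Math. 22 (2011), 553--580.

\bibitem{DNR} J. I. D\'iaz, T. Nagai, J.-M. Rakotoson, \emph{Symmetrization techniques on unbounded domains: application to a chemotaxis system on $\R^N$}, J. Differential Equations 145 (1998), 156--183.

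\bibitem{ESS} E. Espejo, A. Stevens, T. Suzuki, \emph{Simultaneous blowup and mass separation during collapse in an interacting system of chemotactic species}, Differential Integral Equations 25 (2012), 251--288.

\bibitem{EVC} E. Espejo, K. Vilches, C. Conca, \emph{Sharp condition for blow-up and global existence in a two species chemotactic Keller--Segel system in $\R^2$}, European J. Appl. Math. 24 (2013), 297--313.

\bibitem{GGL} I. Gallagher, Th. Gallay, P.-L. Lions, \emph{On the uniqueness of the solution of the two-dimensional Navier--Stokes equation with a Dirac mass as initial vorticity}, Math. Nachr. 278 (2005), 1665--1672.

\bibitem{HT} S. He, E. Tadmor, \emph{Multi-species Patlak--Keller--Segel system}, Indiana Univ. Math. J. 70 (2021).

\bibitem{KW1} D. Karmakar, G. Wolansky, \emph{On Patlak--Keller--Segel system for several populations: a gradient flow approach}, J. Differential Equations 267 (2019).

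\bibitem{KW2} D. Karmakar, G. Wolansky, \emph{On the critical mass Patlak--Keller--Segel system for multi-species populations: global existence and infinite time aggregation}, Indiana Univ. Math. J. 71 (2022).

\bibitem{MR} J. Mossino, J.-M. Rakotoson, \emph{Isoperimetric inequalities in parabolic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 51--73.

\bibitem{SS} T. Senba, T. Suzuki, \emph{Chemotactic collapse in a parabolic-elliptic system of mathematical biology}, Adv. Differential Equations 6 (2001), 21--50.

\bibitem{SW} I. Shafrir, G. Wolansky, \emph{Moser--Trudinger and logarithmic HLS inequalities for systems}, J. Eur. Math. Soc. 7 (2005), 413--448.

\bibitem{Su} T. Suzuki, \emph{Residual vanishing for blowup solutions to 2D Smoluchowski--Poisson equation}, arXiv:1502.01795.

\bibitem{Wei} D. Wei, \emph{Global well-posedness and blow-up for the 2-D Patlak--Keller--Segel equation}, J. Funct. Anal. 274 (2018), 388--401.

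\bibitem{Wo} G. Wolansky, \emph{Multi-components chemotactic system in the absence of conflicts}, European J. Appl. Math. 13 (2002), 641--661.

\end{thebibliography}

\end{document}
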